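\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\pc}{\preccurlyeq}
\newcommand{\sce}{\succcurlyeq}
\DeclareMathOperator{\LM}{LM}
\DeclareMathOperator{\Supp}{Supp}

\title{A differential Kaplansky theorem for generalised series fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterise the strongly linear derivations of a generalised series field with arbitrary monomial group. We deduce that every real closed differential-valued field of H-type, with constant field $C$ and value group $\Gamma$, embeds in $C((\Gamma\times u^{\Z}))$ endowed with a strongly linear derivation. This applies to all real closed Hardy fields containing $\R$. The additional monomial $u$ is unnecessary for $\omega$-free fields, but a Hardy field of transcendence degree three shows that it cannot be omitted in general. We also determine which valued differential fields over $\R$ embed in a field with a series derivation of Hardy type.
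\end{abstract}

\section{Introduction}

By Kaplansky's theorem \cite{Kap}, a real closed field with a convex valuation embeds in the series field $C((\Gamma))$ built on its own residue field and value group. Kuhlmann and Matusinski \cite{KM} asked whether series fields play the same role in real differential algebra. Their main result \cite[Theorem 3.7]{KM} decides when derivatives prescribed on fundamental monomials extend to a \textsl{series derivation}, one which is strongly linear and obeys an infinite Leibniz rule. In \cite[Section 1]{Mat} they conjecture that every Hardy field has a Kaplansky embedding compatible with a series derivation of Hardy type. They also ask which valued differential fields embed in such series fields.

The closest results are due to Aschenbrenner, van den Dries and van der Hoeven. By \cite{max}, a real closed H-field embeds in $C((\Gamma))$ endowed with \emph{some} derivation, but this derivation is not known to respect infinite sums \cite[Section 4]{icm}. By \cite{sur}, every H-field with small derivation and constant field $\R$ embeds in the surreal numbers with the strongly linear derivation of Berarducci and Mantova \cite{BM}. This gives no control of the monomial group. Strongly linear derivations with a prescribed asymptotic couple are constructed in \cite[Section 11]{AD}, \cite{KL} and \cite[Section 4]{short}.

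In Section 3 we give a single condition characterising strongly linear derivations, for every monomial group and without reference to fundamental monomials (Theorem \ref{crit}). It yields a class of derivations that is closed under unions of chains. This allows us to build a derivation and an embedding together, by transfinite induction.

We then determine how much the value group must grow. Let $K$ be a real closed differential-valued field of H-type, with constant field $C$ and value group $\Gamma$. In each of the following statements the series field carries a strongly linear derivation.
\begin{itemize}
\item If $K$ is $\omega$-free, then $K$ embeds in $C((\Gamma))$ (Theorem \ref{free}). This covers all maximal Hardy fields, which are $\omega$-free by \cite{omega}.
\item Every $K$ embeds in $C((\Gamma\times u^{\Z}))$, for \emph{one} new monomial $u$ (Theorem \ref{main}).
\item The Hardy field $\R\big(x,e^x,\int(e^x+1)\,dx/x\big)$ has rank $2$ and embeds in no differential-valued series field of rank $2$ (Proposition \ref{counter}).
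\end{itemize}
So the bound of one monomial is optimal. The conjecture is false if, as in Kaplansky's theorem, the monomial group is to be the value group or its divisible hull. The infinite Leibniz rule can force a larger rank even for $\omega$-free fields (Example \ref{leib}). In the last section we allow this, and solve the embedding problem of \cite{Mat} for fields containing $\R$ (Corollary \ref{problem}).

We rely on the extension theory of \cite{ADH}. The sequence in Lemma \ref{nested} is adapted from \cite[Section 16.1]{ADH}, and our developments follow the idea of Mourgues and Ressayre \cite{MR}. Proposition \ref{counter} is an elementary relative of the non-uniqueness example in \cite[Section 8]{max}.

\section{Preliminary definitions}

Value groups are written multiplicatively. The valuation of $K$ is $v:K^\times\to\Gamma_K$, and we use $\pc,\prec,\asymp$ to compare both elements and values. We write $f\sim g$ for $f-g\prec g$, and $f^\dagger:=f'/f$. Series in $C((\Gamma))$ have anti-well-ordered support $\Supp$ and are valued by their leading monomial $\LM$. A family of series is \textbf{summable} if the union of the supports is anti-well-ordered and each monomial occurs in finitely many members. A linear map is \textbf{strongly linear} if it commutes with the sums of summable families.

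\begin{defn}
A non-trivially valued differential field with constant field $C$ is \textbf{d-valued} (in full, differential-valued of H-type) if:
\begin{description}
\item[(V1)] its valuation ring is the direct sum of $C$ and the maximal ideal;
\item[(V2)] $f\pc g\Leftrightarrow f'\pc g'$ for non-zero $f,g\not\asymp1$;
\item[(V3)] $1\prec f\pc g\Rightarrow f^\dagger\pc g^\dagger$.
\end{description}
An element or value $a$ is \textbf{active} if $a\sce g^\dagger$ for some $g\succ1$. We write $f\equiv g$ if $f-g$ is not active.
\end{defn}

Hardy fields containing $\R$ and non-trivially valued H-fields are d-valued. \textit{From now on $C$ is real closed, extensions are d-valued with constant field $C$, subfields are differential and contain $C$, and embeddings are over $C$.} Orderings are taken to make the valuation ring convex.

In a d-valued field, $\epsilon'$ and $w^\dagger$ are not active when $\epsilon\prec1$ and $w\asymp1$. Thus $f\asymp g$ implies $f^\dagger\equiv g^\dagger$. Taking $\epsilon=a/b$, and using (V3) respectively, we get
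\begin{gather}
a\prec b\text{ both active}\ \Rightarrow\ (b/a)^\dagger\prec b,\label{e1}\\
\rho\succ1,\ h^\dagger\prec\rho^\dagger\ \Rightarrow\ h^k\prec\rho\text{ for all }k\in\Z.\label{e2}
\end{gather}
Exactly one of the following holds \cite[9.2.16]{ADH}:
\begin{itemize}
\item the field is \textbf{grounded}: there is a least active value;
\item it has a \textbf{gap}: a non-active $\gamma$ with $\gamma\succ\epsilon'$ for all $\epsilon\prec1$ (its value is unique);
\item it has \textbf{asymptotic integration}: each non-zero non-active element is asymptotic to $\epsilon'$ for some $\epsilon\prec1$, and there is no least active value.
\end{itemize}
In the last case, an element is active in the field if and only if it is active in any given extension. A subfield $E\subseteq M$ is \textbf{coinitial} if each active element of $M$ dominates an active element of $E$.

An element $b\in E$ is a \textbf{best approximation} of $y\in M$ if $y-b\pc y-e$ for all $e\in E$. Equivalently, $y=b$ or $v(y-b)\notin\Gamma_E$. Best approximations exist when $E$ is spherically complete, for instance a series field.

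A d-valued field is \textbf{$\omega$-free} if for each $f$ there is $g\succ1$ with $f-2(g^{\dagger\dagger})'+(g^{\dagger\dagger})^2\sce(g^\dagger)^2$. Such a field has asymptotic integration. \textbf{Newtonian} fields are the differential analogue of henselian fields \cite[Chapter 14]{ADH}. We call a field \textbf{good} if it is real closed, $\omega$-free and newtonian. These notions enter only through the following results of \cite{ADH}.

\begin{description}
\item[(F1)] Real closures of d-valued fields are d-valued, and a gap remains a gap. The property of being $\omega$-free passes to differentially algebraic extensions, to coinitial subfields and to unions of chains. An ungrounded union of a chain of grounded fields is $\omega$-free. (Sections 9.2, 10.1, 11.7 and Theorem 13.6.1.)
\item[(F2)] A real closed $\omega$-free field $E$ has a \textbf{newtonization}: a good, immediate, differentially algebraic extension which embeds over $E$ in every newtonian extension of $E$. (Corollary 14.5.4.)
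\item[(F3)] Let $E$ be good. Each element of $E$ is a derivative, and each non-active one equals $w^\dagger$ for some $w\sim1$. If $y$ has no best approximation in $E$, then $y$ is differentially transcendental over $E$, and $E\langle y\rangle$ is an immediate extension determined over $E$ by the function $b\mapsto v(y-b)$. (Sections 11.4, 14.2 and Theorem 14.0.2.)
\item[(F4)] Let $E$ be $\omega$-free. Suppose $g$ \textbf{fills the gap} of $E$, that is, $\epsilon'\prec g\prec a$ for all $\epsilon\prec1$ in $E$ and all active $a$ of $E$. Then for each $b\in E$ there is an active $a\in E$ with $g^\dagger-a^\dagger\prec g^\dagger-b$. (Sections 11.5--11.7: $-g^\dagger$ is a pseudolimit of the divergent sequence $(\lambda_\rho)$.)
\item[(F5)] A real closed field with asymptotic integration has a real closed immediate extension $K$, with an element $\lambda$ and an extension $K(\gamma)$, such that $\gamma^\dagger=-\lambda$, $\Gamma_{K(\gamma)}=\Gamma_K\times(v\gamma)^{\Z}$, and $\gamma$ is a gap. (Sections 11.4, 11.5.)
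\item[(F6)] If $\gamma\in K$ is a gap or has least active value, there is an extension $K(t)$ with $t'=\gamma$, $t\succ1$ and value group $\Gamma_K\times(vt)^{\Z}$. The subgroup $(vt)^{\Z}$ is convex, and $t^\dagger$ has least active value. (Section 10.2.)
\end{description}

\begin{defn}\label{MK}
We attach a good extension $M(K)$ to a real closed d-valued field $K$.

\textbf{Case I}: $K$ does not have asymptotic integration. Let $\gamma\in K$ be a gap or have least active value, and put $\tilde K:=K$.

\textbf{Case II}: $K$ has asymptotic integration. Replace $K$ by the immediate extension in (F5), and let $\tilde K$ be the real closure of $K(\gamma)$.

In both cases use (F6) to adjoin $\ell_0=t,\ell_1,\ell_2,\dots$ with $t'=\gamma$ and $\ell_{n+1}'=\ell_n^\dagger$. Choose the ordering with $\gamma,\ell_n>0$. Then $M(K)$ is the newtonization of the real closure of $\tilde K(\ell_0,\ell_1,\dots)$. We have
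\[
\ell_n^\dagger=\gamma/(\ell_0\cdots\ell_n),\qquad \Gamma_{M(K)}=\tilde\Gamma\times\Delta,
\]
where $\tilde\Gamma:=\Gamma_{\tilde K}$, and $\Delta$ is the convex subgroup generated by the rational powers of the $v\ell_n$.
\end{defn}

\begin{lem}\label{act}
If $a\in M(K)$ is active and $va\notin v\gamma\cdot\Delta$, then $a\succ g^\dagger$ for some $g\succ1$ in $K$.
\end{lem}
\begin{proof}
As $a$ dominates some $\ell_n^\dagger$, the component of $va$ in $\tilde\Gamma$ is $\succ v\gamma$. By the choice of $\gamma$ and the convexity of $\Delta$, we get $a\succ h^\dagger$ for some $h\succ1$ in $\tilde K$. This settles Case I. In Case II, $h\asymp f\gamma^q$ with $f\in K$ and $q\in\Q$. So $h^\dagger\sim f^\dagger-q\lambda$, which is an active element of $K$.
\end{proof}

\section{Strongly linear derivations}

A strongly linear derivation of $C((\Gamma))$ is determined by the homomorphism $\fm\mapsto\fm^\dagger$ from $\Gamma$ to the additive group of $C((\Gamma))$. For an arbitrary such homomorphism, consider the following hypothesis:
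\begin{description}
\item[(H)] there are monomials $(\tau_n)_{n\ge0}$ and $(\delta_n)_{n\ge1}$ such that $\tau_n\in\Supp\delta_n^\dagger$ and $1\prec\delta_n\pc\tau_n/\tau_{n-1}$ for all $n\ge1$.
\end{description}

\begin{thm}\label{crit}
Let $\Gamma$ be any ordered abelian group. A homomorphism $\fm\mapsto\fm^\dagger$ comes from a strongly linear derivation of $C((\Gamma))$ if and only if (H) fails.
\end{thm}
\begin{proof}
The derivation exists exactly when $(\fm\fm^\dagger)_{\fm\in S}$ is summable for every anti-well-ordered $S$. Indeed, the termwise extension is then strongly linear, and it inherits the Leibniz rule from the monomials. We use repeatedly that a support contains only finitely many terms of a strictly increasing sequence. By this and Ramsey's theorem, summability fails for some $S$ exactly when there are
\begin{equation}\label{bad}
\fm_0\succ\fm_1\succ\cdots\quad\text{and}\quad\tau_n\in\Supp\fm_n^\dagger\quad\text{with}\quad\fm_0\tau_0\pc\fm_1\tau_1\pc\cdots.
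\end{equation}

Assume (\ref{bad}). The $\tau_n$ increase strictly, so after passing to a subsequence we have $\tau_n\notin\Supp\fm_{n-1}^\dagger$. Then $\delta_n:=\fm_{n-1}/\fm_n$ witnesses (H).

Assume (H). Put $n_0:=1$ and $\fm_0:=1/\delta_1$. Given $n_j$ and $\fm_j$, choose $n=n_{j+1}>n_j$ with $\tau_n\notin\Supp\fm_j^\dagger$, and put $\fm_{j+1}:=\fm_j/\delta_n$. Then $\tau_n\in\Supp\fm_{j+1}^\dagger$ and $\delta_n\pc\tau_n/\tau_{n_j}$. So $(\fm_j)$ and $(\tau_{n_j})$ satisfy (\ref{bad}).
\end{proof}

\begin{rem}
In \cite{KM}, $\Gamma$ is a subgroup of a Hahn group $\mathbf H(\Phi)$ containing $\Phi$, and the \textbf{strong Leibniz rule} $(\prod\phi^{\alpha_\phi})^\dagger=\sum\alpha_\phi\phi^\dagger$ is imposed. By Theorem \ref{crit}, a series derivation exists if and only if these sums exist and (H) fails. This holds for every $\Gamma$, whereas the necessity part of \cite[Theorem 3.7]{KM} requires $\Gamma$ to be large enough. For example, let $\Gamma$ be generated by $\phi_0\succ\phi_1\succ\cdots$, with $\phi_n^\dagger=1$. Their obstruction (H1) holds with a constant sequence, but (H) fails and the derivation exists.
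\end{rem}

\begin{defn}
Let $M$ be good and let $G$ be a subgroup of $\Gamma_M$. A homomorphism $G\to C((G))$, $\fm\mapsto\fm^\dagger$, is \textbf{admissible} if all monomials of all $\fm^\dagger$ are active in $M$, and $\LM(\fm^\dagger)=v(f^\dagger)$ whenever $f\in M$ and $vf=\fm\ne1$.
\end{defn}

\begin{cor}\label{adm}
An admissible homomorphism defines a strongly linear derivation, for which $C((G))$ is d-valued with constant field $C$ (if $G\neq1$). Moreover $\LM(a')=v(f')$ whenever $\LM(a)=vf\ne1$.
\end{cor}
\begin{proof}
Suppose (H) holds, and take $f\in M$ with $vf=\delta_2$. Since $\tau_1$ is active,
\[
\tau_2/\delta_2\pc f^\dagger/f\asymp(1/f)'\prec\tau_1,
\]
which contradicts $\delta_2\pc\tau_2/\tau_1$. By (V2) in $M$, the map $\fm\mapsto\LM(\fm')$ is strictly increasing on $G\setminus\{1\}$. This gives the last assertion, and (V1)--(V3) follow.
\end{proof}

\section{Expansions of $\omega$-free fields}

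\begin{thm}\label{free}
Let $K$ be a real closed $\omega$-free d-valued field. There is a strongly linear derivation on $C((\Gamma_K))$, making it d-valued, and a differential embedding $\iota:K\to C((\Gamma_K))$ with $\LM(\iota f)=vf$. All monomials occurring in logarithmic derivatives of monomials are active.
\end{thm}

We split the proof into four extension lemmas. Fix a good field $M$, to which the word ``active'' refers.

\begin{defn}
An \textbf{expansion} of a subfield $E\subseteq M$ is an admissible homomorphism on $\Gamma_E$ together with an embedding $\iota:E\to C((\Gamma_E))$ of ordered differential fields such that $\LM(\iota f)=vf$. Monomials are taken positive.

The \textbf{development} of $y\in M$ over $E$ is the following series $\hat y\in C((\Gamma_E))$. If $\fn\succ y-b$ for some $b\in E$, then $\fn$ has the same coefficient in $\hat y$ as in $\iota b$; this does not depend on $b$. All other coefficients are zero.
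\end{defn}

In an expansion, $(vf)^\dagger\equiv\iota(f^\dagger)$, so $(vf)^\dagger$ is the active part of $\iota(f^\dagger)$. The union of a chain of expansions is an expansion. An expansion also extends to the real closure of $E$: extend $\fm\mapsto\fm^\dagger$ by $\Q$-linearity, and use that a series field over $C$ with divisible group is real closed. In the next four lemmas, an expansion $\iota$ of $E$ is given.

\begin{lem}\label{newt}
If $E$ is real closed and $\omega$-free, then $\iota$ extends to a newtonization of $E$ in $M$.
\end{lem}
\begin{proof}
Identify $E$ with its image in $L:=C((\Gamma_E))$. By (F2), the newtonization of $E$ has a copy in $M$ and a copy $N$ in $M(L)$. It suffices to show $N\subseteq L$. The field $L$ falls under Case II and has no proper immediate extension, so $\Gamma_{M(L)}=\Gamma_E\times(v\gamma)^{\Q}\times\Delta$. Every element with value in $v\gamma\cdot\Delta$ fills the gap of $N$.

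Suppose $b\in N\setminus L$. Let $a$ be a best approximation of $b$ in $L$ and put $z:=b-a$, so $vz\notin\Gamma_E$. There are two possibilities, with $e\in N$.
\begin{itemize}
\item $z=eg^q$ with $q\in\Q^\times$ and $vg\in v\gamma\cdot\Delta$. By (F3) and (F4), $N\langle z^\dagger\rangle=N\langle g^\dagger\rangle$ has value group $\Gamma_E$.
\item $z=ew$ with $1\ne vw\in\Delta$. Then $g:=w^\dagger$ has value in $v\gamma\cdot\Delta$, and $N\langle z^\dagger\rangle=N\langle g^\dagger\rangle(g)$ has value group $\Gamma_E\times(vg)^{\Z}$.
\end{itemize}
In both cases $z^\dagger$ is differentially transcendental over $N$, and no positive power of $vz$ is a value of $N\langle z^\dagger\rangle$. Take a non-zero differential polynomial $P\in E\{Y\}$ with $P(b)=0$. Splitting $P(b-Y)$ into homogeneous parts gives
\[
P(a)=\sum_{d\ge1}z^dR_d(z^\dagger),\qquad R_d\in N\{Y\}\text{ not all zero}.
\]
The non-zero terms have distinct values, none of which lies in $\Gamma_E$. This contradicts $P(a)\in L$.
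\end{proof}

\begin{lem}\label{imm}
If $E$ is good and $y\in M$ has no best approximation in $E$, then $\iota$ extends to $E\langle y\rangle$ with $\iota y=\hat y$.
\end{lem}
\begin{proof}
Given $b\in E$, choose $b_1\in E$ with $y-b_1\prec y-b$. Then $\hat y-\iota b_1\pc y-b_1$, so $\LM(\hat y-\iota b)=v(b_1-b)=v(y-b)$. Now apply (F3).
\end{proof}

\begin{lem}\label{indep}
Suppose that the values of $g_j\in M$ $(j\in J)$ are multiplicatively independent over $\Gamma_E$, and that $F:=E(g_j:j\in J)$ is a differential field. Let $\eta_j\prec1$ in $C((\Gamma_E))$, and extend $\iota$ to the field $F$ by
\[
\iota g_j:=\operatorname{sign}(g_j)\,(vg_j)\exp\eta_j .
\]
If each $\iota(g_j^\dagger)-\eta_j'$ has only active monomials, this gives an expansion of $F$.

In particular, if $E$ is good, $vz\notin\Gamma_E$ and $z^\dagger\in E$, then $\iota$ extends to $E(z)$.
\end{lem}
\begin{proof}
The terms of a polynomial in the $g_j$ over $E$ have distinct values. So $\iota$ is well defined and preserves values and signs. Put $(vg_j)^\dagger:=\iota(g_j^\dagger)-\eta_j'$. For $f=e\prod g_j^{k_j}$ with $e\in E^\times$ we get $(vf)^\dagger\equiv\iota(f^\dagger)$. Since $f^\dagger$ is active when $f\not\asymp1$, the homomorphism is admissible. By construction $(\iota g_j)^\dagger=\iota(g_j^\dagger)$.

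For the last assertion we need $\eta\prec1$ whose derivative is the non-active part $\epsilon$ of $\iota(z^\dagger)$. By (V2), the non-empty sets $\{\eta\prec1:\epsilon-\eta'\pc\tau\}$, for $\tau$ non-active, form a chain of balls. By spherical completeness some $\eta$ minimises $\epsilon-\eta'$. By asymptotic integration the minimum is zero.
\end{proof}

\begin{lem}\label{nested}
Let $E$ be real closed and coinitial in $M$, and assume:
\begin{description}
\item[(N)] for each $z\in M^\times$ with $vz\notin\Gamma_E$ there is $b\in E$ such that $z^\dagger-b$ is active and its value is not in $\Gamma_E$.
\end{description}
Let $z_0\in M^\times$ with $vz_0\notin\Gamma_E$, and define $z_{n+1}:=z_n^\dagger-b_n$ with $b_n$ given by (N). Put $s_n:=\operatorname{sign}z_n$.
\begin{enumerate}
\item[(a)] The $vz_n$ are multiplicatively independent over $\Gamma_E$.
\item[(b)] The expansion extends to $E\langle z_0\rangle=E(z_0,z_1,\dots)$, with $\iota z_0=s_0\,vz_0$ and $(vz_n)^\dagger=\widehat{z_n^\dagger}+s_{n+1}\,vz_{n+1}$.
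\item[(c)] If $0\ne Q\in E\{Y\}$ and $Q(0)=0$, there is $d\ge1$ such that $Q(hz_0)\sim h^dQ(z_0)\ne0$ for all $h\in M^\times$ with $h^\dagger\prec z_1$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) For $n\ge1$ choose an active $a\in E$ with $a\prec z_n$. Since $b_n$ is a best approximation, (\ref{e1}) gives $z_{n+1}\pc z_n^\dagger-a^\dagger\prec z_n$. Let $f=e\prod z_n^{k_n}$ with $e\in E^\times$, and let $m$ be least with $k_m\ne0$. Then $f^\dagger=b+\sum k_nz_{n+1}$, where $b:=e^\dagger+\sum k_nb_n\in E$. As $b\not\asymp z_{m+1}$,
\begin{equation}\label{dag}
f^\dagger\sim b+k_mz_{m+1}\sce z_{m+1}.
\end{equation}
Thus $f^\dagger$ is active and $f\not\asymp1$.

(b) The development $\widehat{z_n^\dagger}$ is the part of $\iota b_n$ above $z_{n+1}$, so the proposed supports are active. For $f$ as above we obtain $(vf)^\dagger\sim\iota b+k_ms_{m+1}\,vz_{m+1}$. By (\ref{dag}) the homomorphism is admissible. In the series field, put $w_0:=s_0\,vz_0$ and $w_{n+1}:=w_n^\dagger-\iota b_n$. If $w_n\sim s_n\,vz_n$, then $w_n^\dagger\equiv(vz_n)^\dagger$, whence $w_{n+1}\sim s_{n+1}\,vz_{n+1}$. So $z_n\mapsto w_n$ preserves values, signs and derivatives.

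(c) Put $\tilde z_0:=hz_0$ and $\tilde z_{n+1}:=\tilde z_n^\dagger-b_n$. Then $\tilde z_1=z_1+h^\dagger\sim z_1$, and as in (b) we get $\tilde z_n\sim z_n$ for all $n\ge1$. The relations $z_n'=z_n(b_n+z_{n+1})$ turn $Q(z_0)$ into a non-zero polynomial over $E$ in the $z_n$, divisible by $z_0$. The same polynomial in the $\tilde z_n$ gives $Q(hz_0)$. A term of degree $i$ in $z_0$ is thereby multiplied by a factor $\sim h^i$. If two terms have different degrees in $z_0$, their quotient $\rho$ satisfies $\rho^\dagger\sce z_1\succ h^\dagger$, by (\ref{dag}). By (\ref{e2}), the dominant term therefore stays dominant. Let $d$ be its degree in $z_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
By (F2) we may assume that $K$ is good, and we take $M=K$. Given $\ell_0\succ1$ in $K$, we can choose $\ell_{n+1}\in K$ with $\ell_{n+1}'=\ell_n^\dagger$. Each $\ell_{n+1}\succ1$, because its derivative is active. The elements $\ell_n^\dagger=\ell_0^\dagger/(\ell_1\cdots\ell_n)$ decrease strictly, so the $v\ell_n$ are independent.

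Take $x\not\asymp1$ with $x'=1$, and let $\ell_0=x^{\pm1}\succ1$. Lemma \ref{indep}, with all $\eta_j=0$, gives an expansion of $C(\ell_0,\ell_1,\dots)$, which is $\omega$-free by (F1). By Zorn's lemma there is a maximal expansion of an $\omega$-free subfield $E$. By Lemma \ref{newt}, $E$ is good.

Suppose that $E$ is not coinitial. Then there is a new $\ell_0\succ1$ such that $g:=\ell_0^\dagger$ fills the gap of $E$; in particular $vg\notin\Gamma_E$. By (F4) and Lemma \ref{imm}, $\iota$ extends to the immediate extension $E_1:=E\langle g^\dagger\rangle$. Each monomial of $\iota(g^\dagger)$ dominates $(g/a)^\dagger$ for some active $a\in E$, so it is active. If $f=eg^k\not\asymp1$ with $e\in E_1^\times$, then $f^\dagger$ is an active element of $E_1$, so $f^\dagger\succ g\sce\ell_n^\dagger$. Hence $vg,v\ell_0,v\ell_1,\dots$ are independent over $\Gamma_E$, and each $E_1(g,\ell_0,\dots,\ell_n)$ is grounded. Their union is $\omega$-free by (F1), and $\iota$ extends to it by Lemma \ref{indep}. This contradicts maximality.

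So $E$ is coinitial, and all fields between $E$ and $K$ are $\omega$-free. By Lemma \ref{imm}, each element of $K$ has a best approximation in $E$. Suppose $vz\notin\Gamma_E$ and $z^\dagger\equiv b\in E$. By (F3) we can multiply $z$ by a unit to get $z^\dagger=b$, and Lemma \ref{indep} contradicts maximality. Thus (N) holds, and Lemma \ref{nested} forces $\Gamma_E=\Gamma_K$. Since best approximations exist, $E=K$.
\end{proof}

\section{The general case: one additional monomial}

\begin{thm}\label{main}
Let $K$ be a real closed d-valued field with value group $\Gamma$. There are an ordered group $\Gamma\times u^{\Z}$ extending $\Gamma$, a strongly linear derivation making $C((\Gamma\times u^{\Z}))$ d-valued, and a value-preserving differential embedding of $K$ in this field. Only non-negative powers of $u$ occur in the image.
\end{thm}

We shall expand an $\omega$-free extension of $K$, which has infinitely many new monomials, and show that only one of them occurs in elements of $K$.

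Let $M:=M(K)$, with the notation of Definition \ref{MK}. In Case I we first divide the derivation by $\gamma$. This is harmless, since at the end we can multiply the series derivation by the image of $\gamma$. So in Case I we assume $\gamma=1$ and put $\lambda:=0$. In both cases let $u:=t/\gamma$. Then
\begin{equation}\label{u}
u^\dagger=\lambda+1/u,\qquad t^\dagger=1/u,\qquad \ell_n^\dagger=1/(u\ell_1\cdots\ell_n).
\end{equation}
Let $\Theta$ be generated by the rational powers of $vu,v\ell_1,v\ell_2,\dots$. Let $\hat K\subseteq M$ be a newtonization of the real closure of the coinitial subfield $K(u,\ell_1,\ell_2,\dots)$. Its value group is $\Gamma\times\Theta$.

\subsection{Construction of the embedding}

We build a chain of expansions of subfields $E_\alpha\subseteq\hat K$, and differential $C$-algebras $A_\alpha\subseteq K\cap E_\alpha$. Each $E_\alpha$ will be differentially algebraic over the fraction field of $A_\alpha$.

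In Case I let $A_0:=C$. In Case II let $A_0:=C[\lambda_0,\lambda_1,\dots]$, where
\[
\lambda_0:=\lambda=(1/\gamma)^\dagger,\qquad\lambda_{n+1}:=\lambda+\lambda_n^\dagger=(\lambda_n/\gamma)^\dagger .
\]
As $v\gamma\notin\Gamma$, the $\lambda_n$ are active elements of $K$. They decrease strictly, by (\ref{e1}) applied to $\gamma\prec\lambda_n$. If $\prod\lambda_n^{k_n}\asymp1$, then $\sum k_n(\lambda_{n+1}-\lambda_0)\equiv0$, so all $k_n$ vanish. Thus the $v\lambda_n$ are independent.

Let $E_0$ be the real closure of the field generated by $A_0,u,\ell_1,\ell_2,\dots$. By (\ref{u}) and Lemma \ref{indep}, it has an expansion sending the generators to monomials, up to sign. Every field between $E_0$ and $\hat K$ is coinitial, hence $\omega$-free.

Take unions at limit stages. At a successor stage perform the first applicable step, with $\hat K$ as the ambient field.
\begin{description}
\item[(S1)] If $E_\alpha$ is not good, pass to a newtonization of its real closure (Lemma \ref{newt}).
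\item[(S2)] If some $z\in\hat K^\times$ has $vz\notin\Gamma_{E_\alpha}$ and $z^\dagger\in E_\alpha$, adjoin it (Lemma \ref{indep}).
\item[(S3)] If some $y\in K$ has no best approximation in $E_\alpha$, adjoin it (Lemma \ref{imm}), and put $A_{\alpha+1}:=A_\alpha\{y\}$.
\item[(S4)] If some $z_0\in K^\times$ has $vz_0\notin\Gamma_{E_\alpha}$, adjoin it (Lemma \ref{nested}), and put $A_{\alpha+1}:=A_\alpha\{z_0\}$.
\end{description}
In (S1) and (S2) we keep $A_{\alpha+1}=A_\alpha$.

We check that (N) holds at (S4). Let $z\in\hat K^\times$ with $vz\notin\Gamma_{E_\alpha}$. Since $\Theta\subseteq\Gamma_{E_\alpha}$, we have $z\asymp fe$ with $f\in K$ and $e\in E_\alpha$. As (S3) does not apply, $f^\dagger$ has a best approximation $b$. As (S2) does not apply, (F3) shows that $f^\dagger-b$ is active. Hence $z^\dagger-(b+e^\dagger)\sim f^\dagger-b$, as required.

The process stops at a field containing $K$. In Case II we finally adjoin $t\in M$ by Lemma \ref{indep}, with $\eta=0$, and take the real closure. We obtain an expansion of a field which contains $\tilde K$ and has value group $\Gamma_M$. We identify this field with its image in $\mathbb L:=C((\Gamma_M))$. Then $u,t,\gamma$ and the $\ell_n$ are monomials.

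\subsection{Control of the supports}

Put $G_\alpha:=\Gamma\cap\Gamma_{E_\alpha}$, so that $\Gamma_{E_\alpha}=G_\alpha\times\Theta$. Let $R_\alpha$ be the ring of series with support in $G_\alpha u^{\N}$. We shall prove by induction:
\begin{description}
\item[(P$_\alpha$)] $A_\alpha\subseteq R_\alpha$, and $\fm^\dagger\in R_\alpha$ for all $\fm\in G_\alpha$.
\end{description}

\begin{lem}\label{values}
At a step (S4), all $vz_n$ belong to $\Gamma$.
\end{lem}
\begin{proof}
Suppose $z_n\asymp f\in K$. Put $y:=f^\dagger\in K$ and $z:=y-b_n$. Then $z\sim z_{n+1}$ and $z^\dagger-b_{n+1}\sim z_{n+2}$. We have $(\Gamma\times\Theta)\cap v\gamma\cdot\Delta\subseteq\Theta$, while $vz_{n+2}\notin\Theta$. So Lemma \ref{act} gives $g\succ1$ in $K$ with $g^\dagger\prec z_{n+2}$.

Write $z\asymp f_1u^q\theta$, with $f_1\in K$, $q\in\Q$, and $\theta$ a product of rational powers of $\ell_1,\ell_2,\dots$. Put $w:=f_1|g^\dagger|^{-q}g\in K$, so that
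\[
w/z\asymp g\cdot(u|g^\dagger|)^{-q}\theta^{-1}.
\]
We have $\theta^\dagger\prec g^\dagger$, and $(ug^\dagger)^\dagger\prec g^\dagger$ by (\ref{e1}) applied to $1/u\prec g^\dagger$. Hence $w/z\succ1$ and $(w/z)^\dagger\asymp g^\dagger\prec z_{n+2}$.

Take a non-zero $P\in A_\alpha\{Y\}$ with $P(b_n)=0$. Apply Lemma \ref{nested}(c) to the element $z$, with $Q(Y)=P(b_n+Y)$ and $h=1+w/z$. For some $d\ge1$ we get
\[
(w/z)^d\sim P(y+w)/P(y)\in K.
\]
As $\Gamma$ is divisible, $vz_{n+1}=vz\in\Gamma$.
\end{proof}

\begin{lem}\label{poly}
If (P$_\alpha$) holds, the development over $E_\alpha$ of every $y\in K$ lies in $R_\alpha$.
\end{lem}
\begin{proof}
View $\mathbb L$ as $\kk((\tilde\Gamma))$ with $\kk:=C((\Delta))$. Let $O=\kk\oplus\fp$ be the corresponding valuation ring, where $\fp$ consists of the series smaller than all of $\Delta$. Let $D$ be the derivation $a\mapsto a'/\gamma$. Then $D\kk\subseteq\kk$, $Dt=1$, and $Dw\prec w$ for $w\in\kk^\times$. Also $D\fp\subseteq\fp$, because $\epsilon\prec t^{-n}$ implies $D\epsilon\prec t^{-n-1}$. So reduction modulo $\fp$ commutes with $D$.

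Put $\tilde G:=G_\alpha\gamma^{\Q}$, and let $\tilde R\subseteq\mathbb L$ be the ring of series over $\tilde G$ with coefficients in $C[t]$. It contains $R_\alpha$ and $\gamma^{\pm1}$. It is closed under $D$, by (P$_\alpha$) and $\gamma^\dagger=-\lambda\in A_\alpha$.

\medskip\noindent\textbf{Claim.} \textit{Let $y\in K$, $a\in\tilde R$, $\fm\in\tilde G$ and $g\in\kk$ satisfy $y\in a+\fm(g+\fp)$. Suppose that $\fm(1+\fp)$ contains some $f\in\tilde K$, and that $a+\fm O$ contains some $b\in E_\alpha$. Then $g\in C[t]$.}

\medskip
Take a non-zero $P\in A_\alpha\{Y\}$ with $P(b)=0$. Write $P(y+fZ)$ as a polynomial over $\tilde K$ in $Z,DZ,D^2Z,\dots$. Divide it by a largest coefficient $h$, and call the result $F$. The infinitesimals of $\tilde K$ lie in $\fp$. So the reduction $\bar F$ is non-zero and has coefficients in $C$. It vanishes at the residue of $(b-y)/f\in O$, so its degree $d$ is at least $1$.

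Write $h\in\fn(w+\fp)$, with $\fn\in\tilde\Gamma$, $w\in\kk$ and $w\asymp1$. The polynomial
\[
\fn^{-1}P(a+\fm Z)=\frac h\fn\,F\Big(\frac{a-y}f+\frac\fm fZ\Big)
\]
reduces to $w\bar F(Z-g)$. As $P(a+\fm Z)$ has coefficients in $\tilde R$, those of $w\bar F(Z-g)$ lie in $C[t]$. The part of degree $d$ shows that $w\in C[t]$, hence $w\in C^\times$. The part of degree $d-1$ of $\bar F(Z-g)$ is
\[
\bar F_{d-1}-\sum_i(D^ig)\,\frac{\partial\bar F_d}{\partial(D^iZ)},
\]
where $\bar F_j$ denotes the homogeneous part of degree $j$. Some partial derivative is non-zero. Therefore $\sum c_iD^ig\in C[t]$ for certain $c_i\in C$, not all zero. Applying a power of $D$ gives $B(D)D^Ng=0$ for some $N$ and some $B\in C[X]$ with $B(0)\ne0$. The operator $B(D)$ is injective on $\kk$, since $D$ strictly decreases values. So $D^Ng=0$, which proves the Claim.

\medskip
Next we show that the hypothesis on $\fm(1+\fp)$ always holds. Let $\fm\in G_\alpha$, and choose $f\in K$ and $e\in E_\alpha$ of value $\fm$. Write $f\in\fm(w+\fp)$ with $w\in\kk$ and $w\asymp1$. Then
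\[
f^\dagger\in\fm^\dagger+\gamma(Dw/w+\fp),\qquad e^\dagger\in\fm^\dagger+\gamma O,
\]
the latter because $\gamma$ is active. Apply the Claim with $(f^\dagger,\fm^\dagger,\gamma)$ in place of $(y,a,\fm)$; this is allowed since $\gamma\in\tilde K$. We get $Dw/w\in C[t]$. Since $Dw/w\prec1$, it follows that $w\in C$. Thus $f/w\in\fm(1+\fp)$. Multiplying by powers of $\gamma$ covers all of $\tilde G$.

Finally, suppose that the development of $y\in K$ has a monomial outside $G_\alpha u^{\N}$, and let $\fn$ be the largest one. There is $b\in E_\alpha$ with $y-b\prec\fn$. So $y$, $b$ and $\hat y$ agree on all monomials $\sce\fn$. Write $\fn\in\fm\Delta$ with $\fm\in\tilde G$, and let $a$ be the part of $y$ above $\fm\Delta$. Then $a\in R_\alpha$ and $b\in a+\fm O$. By the Claim, the coefficient of $\fm$ in $y\in\kk((\tilde\Gamma))$ is a polynomial in $t$. Hence $\fn\in\tilde Gt^{\N}\cap G_\alpha\Theta=G_\alpha u^{\N}$, a contradiction.
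\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Property (P$_0$) holds by construction. The property persists at limit stages and under (S1). Assume (P$_\alpha$) and consider the other steps.

At (S2), $G_{\alpha+1}$ is generated by $G_\alpha$ and $vf$, for some $f\in K$ with $vf\in vz\cdot\Theta$. Then $f^\dagger\equiv b$ for some $b\in E_\alpha$. So $(vf)^\dagger$ is the active part of the development of $f^\dagger$, and it lies in $R_\alpha$ by Lemma \ref{poly}.

At (S3) the group is unchanged, and $y=\hat y\in R_\alpha$ by Lemma \ref{poly}.

At (S4), Lemma \ref{values} gives $f_n\in K$ with $f_n\asymp z_n$. Since $f_n^\dagger-b_n\sim z_{n+1}$, the elements $f_n^\dagger$ and $z_n^\dagger$ have the same development. By Lemmas \ref{poly} and \ref{nested}(b), $z_0$ and all $(vz_n)^\dagger$ lie in $R_{\alpha+1}$.

In each case $R_{\alpha+1}$ is closed under differentiation, because $u'=1+\lambda u$. So it contains $A_{\alpha+1}$, and (P$_{\alpha+1}$) holds.

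At the last stage $G_\alpha=\Gamma$, and each $y\in K$ equals its development. By Lemma \ref{poly}, all elements of $K$ have support in $\Gamma u^{\N}$. By (P$_\alpha$) and (\ref{u}), $C((\Gamma\times u^{\Z}))$ is a differential subfield of $\mathbb L$.
\end{proof}

\section{Examples}

Let $y:=\int_1^x(e^s+1)\,ds/s$ and $H:=\R(x,e^x,y)$.

\begin{prop}\label{counter}
The field $H$ is a Hardy field whose value group is generated by $vx$ and $ve^x$. Suppose that $H$ embeds, as a valued differential field, in a d-valued field $\R((G))$ with strongly linear derivation. Then $\R((G))$ contains $\ell\succ1$ with $\ell^n\prec x$ for all $n$. In particular $G$ has rank at least $3$.
\end{prop}
\begin{proof}
The germ $w:=ye^{-x}$ has the asymptotic expansion $\sum n!\,x^{-n-1}$. This series diverges, so it is transcendental over $\R(x)$. Thus every non-zero polynomial in $x,w$ is $\sim cx^k$, and every non-zero polynomial in $x,w,e^x$ is $\sim cx^ke^{jx}$, with $c\in\R^\times$ and $j,k\in\Z$. This proves the first assertion.

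Identify $H$ with its image. Since $1/x\prec1$, the sum $S:=\sum n!\,e^xx^{-n-1}$ exists in $\R((G))$. Strong linearity gives $S'=e^x/x$. So $\ell:=y-S$ satisfies $\ell'=1/x=x^\dagger$. As $\ell'$ is active, $\ell\succ1$. Then $\ell^\dagger=x^\dagger/\ell\prec x^\dagger$, and (\ref{e2}) applies.
\end{proof}

Thus $u$ cannot be omitted from Theorem \ref{main} for the real closure of $H$. This field is grounded. We have not determined which fields with asymptotic integration, other than the $\omega$-free ones, can do without $u$.

\begin{ex}\label{leib}
The strong Leibniz rule cannot be added to Theorem \ref{free}. Let $f:=e^x$ and $g:=e^{\sqrt2\,x+\sqrt x}$. The Hardy field $\R(\sqrt x,f,g,\log x,\log\log x,\dots)$ is $\omega$-free by (F1). Its active logarithmic derivatives are all $\asymp1$ or $\pc1/x$. Embed it in a field with a series derivation of Hardy type. By the strong Leibniz rule, the active element $g^\dagger-\sqrt2f^\dagger=1/(2\sqrt x)$ is asymptotic to $\phi^\dagger$ for some fundamental monomial $\phi$. So $\phi$ lies in a new comparability class.
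\end{ex}

\section{Series derivations of Hardy type}

Now let $C=\R$. A d-valued field is of \textbf{Hardy type} if elements $f,g\succ1$ with $f^\dagger\asymp g^\dagger$ are always comparable, that is, each is dominated by a power of the other. Consider the following condition, which holds in all H-fields:
\begin{description}
\item[(S)] if $f,g\succ1$ and $f^\dagger\sim rg^\dagger$ with $r\in\R^\times$, then $r>0$.
\end{description}
It implies Hardy type. Indeed, for an integer $n>r$ we have $(f/g^n)^\dagger\sim(r-n)g^\dagger$, which forces $f\prec g^n$.

\begin{lem}\label{sign}
If $K$ satisfies (S), so do its real closures and, when $K$ is real closed, $M(K)$.
\end{lem}
\begin{proof}
For real closures, use $(f^n)^\dagger=nf^\dagger$. Let $h\succ1$ in $M(K)$. If $vh\in\Delta$, then $h^\dagger\sim q\ell_n^\dagger$ for some $n$ and some $q>0$. The $\ell_n^\dagger$ have distinct values, below the active values of $K$. So it suffices to show that, if $vh\notin\Delta$, then $h^\dagger\sim\tilde f^\dagger$ for some $\tilde f\succ1$ in $K$.

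This is clear in Case I. In Case II write $vh\in v(f\gamma^q)\Delta$ with $f\in K$. Then $h^\dagger\sim f^\dagger-q\lambda\in K$, so there is an active $a>0$ in $K$ with $a\prec h^\dagger$. Put $\tilde f:=fa^q$. By (\ref{e1}), $(h/\tilde f)^\dagger\prec h^\dagger$, and by (\ref{e2}), $\tilde f\succ1$.
\end{proof}

In particular, when $K$ is a Hardy field, the derivations in Theorems \ref{free} and \ref{main} are of Hardy type. If the rank may grow, we also obtain the strong Leibniz rule. A series derivation is \textbf{monomial} if each $\phi^\dagger$, $\phi\in\Phi$, is a real multiple of a monomial.

\begin{cor}\label{problem}
Let $K\supseteq\R$ be a non-trivially valued differential field whose valuation and derivation are trivial on $\R$. The following are equivalent:
\begin{enumerate}
\item[(a)] $K$ embeds over $\R$ in some $\R((\Gamma))$ with a series derivation of Hardy type;
\item[(b)] $K$ is d-valued with constant field $\R$ and satisfies (S);
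\item[(c)] $K$ embeds over $\R$ in some $\R((\mathbf H(\Phi)))$ with a monomial series derivation of Hardy type.
\end{enumerate}
\end{cor}
\begin{proof}
Clearly (c) implies (a). In a field as in (a), each $f\succ1$ satisfies $f^\dagger\sim r\phi^\dagger$, where $\phi$ is its leading fundamental monomial and $r>0$ is the exponent of $\phi$. Distinct $\phi$ have logarithmic derivatives of distinct values. This gives (b).

Assume (b). By the Baer--Krull theorem, $K$ has an ordering with convex valuation ring. By Lemma \ref{sign} and Theorem \ref{free}, $K$ embeds in a field $\R((G))$ which satisfies (S) and in which
\[
\fm^\dagger=\sum_{\tau\in T}c_\tau(\fm)\,\tau\qquad(\fm\in G),
\]
where $T$ is the set of active monomials. By (S), there are signs $s_\tau=\pm1$ such that $s_\tau c_\tau(\fm)>0$ whenever $\fm\succ1$ and $\tau=\LM(\fm^\dagger)$. Let $\Phi=\{\phi_\tau:\tau\in T\}$ be an ordered copy of $T$. Then
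\[
j:G\to\mathbf H(\Phi),\qquad j(\fm):=\prod_\tau\phi_\tau^{\,s_\tau c_\tau(\fm)}
\]
is an embedding of ordered groups. Put $\phi_\tau^\dagger:=s_\tau j(\tau)$.

For $\sigma\prec\tau$ in $T$ we have $j(\sigma)\prec j(\tau)$. By (\ref{e1}), the leading fundamental monomial of $j(\tau/\sigma)$ is $\prec\phi_\tau$. These two properties form condition (H3$'$) of \cite{KM}. By \cite[Proposition 5.2]{KM}, they ensure that a monomial prescription extends to a series derivation of Hardy type. Extend $j$ termwise to $\R((G))$. Then $j(\fm)^\dagger=\sum c_\tau(\fm)j(\tau)=j(\fm^\dagger)$, so $j$ commutes with the derivations. This proves (c).
\end{proof}

\end{document}
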